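# Lévy coalescents: the scaling limits of Wright–Fisher genealogies with seed-bank and migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Wright–Fisher populations whose demes form an abelian group, and in which the parent of an individual lived a random number of generations earlier in a random deme. The group, the deme size, the joint law of dormancy and migration, and the time-scale may all vary arbitrarily. We assume only that the coalescence time of two individuals has a nontrivial limit law without atoms. The possible limiting genealogies are then exactly the *Lévy coalescents*. Their ancestral lines are space-time Lévy processes on $\mathbb R\times H$, where $H$ is a locally compact abelian group of dimension at most one, and they merge according to their collision local time. The group $H$ need not be visible in the model. For a single deme with seed-bank age distribution $(1-\varepsilon)\delta_1+\varepsilon\delta_{N^\beta}$, we obtain Kingman's coalescent for $\beta<1$, coalescing Brownian motions on a circle for $\beta=1$, and coalescing Brownian motions on the line for $\beta>1$. This answers a question of Blath, González Casanova, Kurt and Wilke-Berenguer. We also prove a universality theorem for their seed-bank coalescent.

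## 1. Introduction

Dormancy and migration both preserve genetic variability by keeping ancestral lines apart, the first in time and the second in space. To interpret data from populations subject to these forces, one would like to know which genealogies they can produce. For unstructured populations with exchangeable reproduction, the corresponding question was settled by Möhle and Sagitov [18]. We begin by recalling what is known in the presence of seed-banks or geography.

Kaj, Krone and Lascoux [16] let each of $N$ individuals choose its parent a random number of generations back. For a fixed bounded age distribution they obtained a delayed Kingman coalescent. This was extended to distributions with finite mean in [4], where it is also shown that heavy tails can prevent coalescence.

The age distribution $(1-\varepsilon)\delta_1+\varepsilon\delta_{N^\beta}$, which grows with the population, is studied in [3]. For small $\beta$ it leads to Kingman's coalescent on the time-scale $\varepsilon^2N^{1+2\beta}$. The preprint [3] covers $\beta<1/4$, and the range recorded in [5] is $\beta<1/3$. A general sufficient condition for a Kingman limit, in terms of a mixing time, is given in [11].

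Blath, González Casanova, Kurt and Wilke-Berenguer [5] found a different limit, the *seed-bank coalescent*, in a Markovian model with geometric dormancy times. They point out that the scaling regimes and limits of strong seed-bank models had not been identified, single out the case $\beta=1$ above as open, and conjecture that their coalescent is universal. Their model has since been extended to mixtures of exponential dormancy times [15] and to spatial populations [13].

For migration alone, Kingman limits are known under mixing conditions [6, 19]. One-dimensional habitats give Brownian motions that coalesce according to local time [7, 20]. Other coalescing Lévy processes appear in Evans' continuum stepping-stone model [9] and on hierarchical groups [12]. In these results the geometry of the limit is either prescribed in advance or removed by a mixing assumption.

In this paper we treat all translation-invariant Wright–Fisher models with dormancy and migration at once. We make no moment, regularity or mixing assumption, and the deme size need not diverge. Our main result, Theorem 4.1, identifies the limiting genealogies with nonatomic pair coalescence time: they are exactly the Lévy coalescents of Definition 3.3. In every such limit all mergers are binary, and the limiting habitat has dimension at most one.

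Geography cannot be left out of this theorem, even if one is interested only in seed-banks. Theorem 5.1 determines the genealogy of the model of [3] for every $\beta>0$. At $\beta=1$ this well-mixed population acquires the genealogy of a population living on a circle. Theorem 5.2 explains when no such hidden habitat arises: if one line has the dormancy pattern of the seed-bank coalescent and two lines have its coalescence time, then samples of every size converge to it.

The main step is to construct the limiting space-time from the model itself. We call a displacement small if it almost preserves the regular part of the Green function in $L^2$. Defining a topology by translates of an $L^2$ function is Weil's idea [22]. Our compactness argument is of Gromov–Hausdorff type, borrows from concentration-compactness [17], and is related in spirit to Szegedy's limits of functions on groups [21]. Collision local times are constructed by the classical method of moments, as for intersection local times [10].

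Section 2 introduces the population model. Section 3 defines the Lévy coalescent and establishes two of its properties. Section 4 contains the main theorem, and Section 5 the applications to seed-banks. A compactness result for groups is proved in the Appendix.

## 2. The Wright–Fisher model with seed-bank and migration

### 2.1. The model and its genealogy

Write $\mathbb N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$.

**Definition 2.1 (The population model).** For each $n$, fix a countable abelian group $H_n$, a deme size $N_n\in\mathbb N$, a time-scale $T_n>0$, a probability measure $\mu_n$ on $\mathbb N\times H_n$, and a probability measure $\nu_n$ on $\{0\}\times H_n$. Put $\Gamma_n=\mathbb Z\times H_n$.

- The *site* $x=(j,z)$ consists of the $N_n$ individuals that were active in deme $z$ exactly $j$ generations ago. Its rescaled time is $t_n(x)=j/T_n$.
- Each individual at $x$ independently draws $y$ from $\mu_n$ and chooses its parent uniformly at $x+y$.
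- Individuals are sampled independently, each uniformly from a site with law $\nu_n$.

For a sample of size $k$, let $\Pi^{n,k}_t$ be the partition of $[k]$ that groups individuals having a common ancestor at rescaled time at most $t$.

For $H_n=\{0\}$ this is the model of [16] with an arbitrary age distribution. If $\mu_n$ is carried by $\{1\}\times H_n$, it is a stepping-stone model, and if also $N_n=1$, a discrete-time voter model.

We construct the genealogy from *independent* copies of one ancestral line. Let $\tau^n_{ij}\in[0,\infty]$ be the first rescaled time at which copies $i$ and $j$ pass through the same individual.

Any array $(\tau_{ij})_{i<j\le k}$ defines a partition-valued path $\Theta((\tau_{ij}))$ as follows. Start with singletons and with all lines alive, and go through the finite entries in increasing order. At each value, join the pairs of living lines whose entry has that value. Merge the blocks of each connected component, and keep only its lowest line alive. Since distinct individuals choose their parents independently, $\Pi^{n,k}$ has the law of $\Theta((\tau^n_{ij}))$.

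### 2.2. The coalescence time of two individuals

Our only assumption is the following.

**(A)** The time $\tau^n_{12}$ converges in law on $[0,\infty]$. The limit is not almost surely infinite and has no atom in $[0,\infty)$.

Convergence can always be arranged along a subsequence. The absence of atoms plays the role of the condition $c_N\to0$ in [18]. It excludes limits in discrete time, and samples taken so close together that they coalesce at time zero.

Let $u_n=\sum_{j\ge0}\mu_n^{*j}$ and $v_n=\nu_n*u_n$. These are probabilities of visiting a site, so both are at most one. Put
$$G_n(\lambda)=\sum_x u_n(x)^2e^{-\lambda t_n(x)},\qquad G_n^\nu(\lambda)=\sum_x v_n(x)^2e^{-\lambda t_n(x)}.$$
Mark each site visited by both of two independent lines with probability $p$, and let $\tau$ be the time of the first mark. For $p=1/N_n$ this is $\tau^n_{12}$. Decomposing at the first mark gives the following identity of measures on $[0,\infty)$:
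$$p\sum_x v_n(x)^2\delta_{t_n(x)}=\mathbb P(\tau\in\cdot)*\Big(\delta_0+p\sum_{x\ne0}u_n(x)^2\delta_{t_n(x)}\Big).\tag{2.1}$$
In particular,
$$\mathbb E e^{-\lambda\tau}=\frac{G_n^\nu(\lambda)}{p^{-1}-1+G_n(\lambda)}.\tag{2.2}$$

## 3. The Lévy coalescent

### 3.1. Definition and genealogical interpretation

Let $H$ be a second countable locally compact abelian group with a Haar measure. Put $\Gamma=\mathbb R\times H$, and let $t(x)$ be the first coordinate of $x\in\Gamma$. Throughout, $\|\cdot\|$ is the $L^2$ norm.

Let $S$ be a possibly killed Lévy process on $\Gamma$ such that $\sigma=t(S)$ is nondecreasing. Its range represents the sites of the ancestors of one individual, and the jumps of $\sigma$ are periods of dormancy. Let $\nu$ be a nonzero sub-probability measure on $\{0\}\times H$.

We call $(H,S,\nu)$ *admissible* if, for $S_0=0$,
$$\int_0^\infty\mathbb P(S_s\in dx)\,ds=f(x)\,dx\quad\text{with}\quad F:=e^{-t}f\in L^2(\Gamma).$$
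We then put $v=\nu*f$, $V=e^{-t}v$ and, for $\lambda\ge2$,
$$g(\lambda)=\int f^2e^{-\lambda t},\qquad g^\nu(\lambda)=\int v^2e^{-\lambda t}.$$
Thus $0<g^\nu\le g<\infty$, and $g(\lambda)\to0$ as $\lambda\to\infty$. Let $S^1,S^2,\dots$ be independent copies of $S$ started from $\nu$. The missing mass of $\nu$ corresponds to immediate killing.

Our moment computations are indexed by diagrams. A *diagram* $D$ consists of $k$ finite sequences of vertices, one for each line. Every vertex $\alpha$ occurs in exactly two sequences, once in each, and $e(\alpha)\subset[k]$ denotes this pair of lines. Draw an arc from a root $o$ to the first term of each nonempty sequence, and from each term to the next. Diagrams are taken up to renaming of the vertices.

A diagram with $m=|D|$ vertices has $2m$ arcs and $m!$ distinct labellings. At most $\binom k2^m$ such diagrams are acyclic, as one sees by listing the pairs $e(\alpha)$ in a topological order. For functions $h=(h_e)$ of time, define
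$$I(D,h)=\int_{\Gamma^m}\prod_\alpha h_{e(\alpha)}(t(x_\alpha))\prod_{o\to\alpha}v(x_\alpha)\prod_{\alpha'\to\alpha,\ \alpha'\neq o}f(x_\alpha-x_{\alpha'})\,dx.\tag{3.1}$$

**Lemma 3.1.** *On any locally compact abelian group, attach a function $\varphi_A$ to each arc $A$ of a diagram. With $x_o=0$,*
$$\int\prod_{A=(\alpha'\to\alpha)}|\varphi_A(x_\alpha-x_{\alpha'})|\,dx\le\prod_A\|\varphi_A\|.$$

*Proof.* Every nonempty set of non-root vertices is entered by at least two arcs, because at least two lines enter it. Edmonds' theorem [8] states that such a directed graph contains two arc-disjoint spanning arborescences rooted at $o$. Together they use all $2m$ arcs. Apply the Cauchy–Schwarz inequality to the two corresponding products, and integrate each square along its tree. ∎

For a probability density $\varphi\in C_c(\Gamma)$, put
$$\ell^\varphi_{ij}(h)=\iint h(S^i_s)\,\varphi(S^j_{s'}-S^i_s)\,ds\,ds'.$$

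**Proposition 3.2 (Collision local time).** *There are random measures $\ell_{ij}$ on $\Gamma$ such that $\ell^\varphi_{ij}(h)\to\ell_{ij}(h)$ in every $L^p$ as the support of $\varphi$ shrinks to $0$. This holds for all bounded continuous $h$ that vanish for large $t$.*

*Almost surely, $\ell_{ij}$ is carried by the intersection of the closed ranges of $S^i$ and $S^j$, and its time marginal has no atoms. For $h_e\in C_c(\mathbb R)$, viewed as functions of time, and all sufficiently small $z$,*
$$\mathbb E\exp\Big(-z\sum_e\ell_e(h_e)\Big)=\sum_{D\text{ acyclic}}(-z)^{|D|}I(D,h).\tag{3.2}$$

*Proof.* By the Markov property, $\mathbb E\prod_{\alpha=1}^m\ell^{\varphi_\alpha}_{e(\alpha)}(h_\alpha)$ is a sum over the orders in which each line visits its vertices, that is, over labelled diagrams. Each term has the form (3.1), except that the arguments of $f$ and $v$ are shifted by amounts that are averaged against the $\varphi_\alpha$.

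Since the $h_\alpha$ vanish for large $t$, we may cut off $f$ and $v$ so that they lie in $L^2$. By Lemma 3.1 and continuity of translation in $L^2$, each term converges to the integral without shifts, in whatever way the supports shrink. Expanding even powers of $\ell^\varphi_{ij}(h)-\ell^{\varphi'}_{ij}(h)$ now shows convergence in every $L^p$.

The limits are positive and linear in $h$, with mean $\int hv^2$. They are therefore given by a random measure, and its support property follows from the approximation. A directed cycle forces two vertices to have equal times, so cyclic diagrams contribute zero. Likewise, the second moment measure does not charge $\{t(x)=t(y)\}$, which excludes atoms in time. Finally, Lemma 3.1 gives $|I(D,h)|\le C^{|D|}$, and (3.2) follows. ∎

Let $E_{ij}$ be independent standard exponential variables. For $\kappa\ge0$ put
$$\tau_{ij}=\inf\{t\ge0:\ \ell_{ij}([0,t]\times H)>\kappa E_{ij}\}.\tag{3.3}$$
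These times are nondecreasing and right-continuous in $\kappa$.

**Definition 3.3 (The Lévy coalescent).** Let $(H,S,\nu)$ be admissible and $\kappa\ge0$. If $\kappa=0$, assume that $\tau_{12}$ has no atom in $[0,\infty)$. The *Lévy coalescent* with parameters $(H,S,\nu,\kappa)$ is the family $\Pi^k=\Theta((\tau_{ij})_{i<j\le k})$, $k\ge2$.

Thus two lines merge at rate $1/\kappa$ per unit of collision local time, and instantly if $\kappa=0$. The analogue of (2.2) is
$$\mathbb Ee^{-\lambda\tau_{12}}=\frac{g^\nu(\lambda)}{\kappa+g(\lambda)},\qquad\lambda\ge2,\tag{3.4}$$
and it holds for every admissible triple and every $\kappa\ge0$.

To see this, let $\gamma$ and $\gamma^\nu$ be the time marginals of $f^2dx$ and $v^2dx$. The $m$th moment of $\ell_{12}([0,t]\times H)$ is $m!\,\gamma^\nu*\gamma^{*(m-1)}([0,t])$, which is at most $m!\,e^{\lambda t}g(\lambda)^m$. For $\kappa>0$ we may therefore expand the exponential in $\mathbb P(\tau_{12}>t)$, and this gives (3.4) for large $\lambda$. Analytic continuation and the limit $\kappa\downarrow0$ give the remaining cases.

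### 3.2. Related coalescent models

*The seed-bank coalescent.* Take $H=\{0\}$ with unit mass, $\nu=\delta_0$, $\kappa=1$, and a subordinator $\sigma$ with drift one. Then $\ell_{ij}$ is Lebesgue measure on the intersection of the two ranges, so lines merge at rate one while both are active. We call this the *$\sigma$-coalescent*. Pure drift gives Kingman's coalescent. The Laplace exponent
$$\Phi(\lambda)=\lambda+\frac{c\lambda}{\lambda+cK}\tag{3.5}$$
gives the seed-bank coalescent of [5], started from active individuals and with the flags omitted.

*Spatial coalescents.* If $\sigma_s=s$ and $H$ is discrete, we obtain homogeneous structured coalescents. If $\sigma_s=s$ and the spatial motion is Brownian on a line or circle, we obtain the coalescents of [7, 20] for $\kappa>0$ and instantly coalescing Brownian motions for $\kappa=0$.

### 3.3. Binary mergers and the dimension of the habitat

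**Proposition 3.4.** *In a Lévy coalescent, almost surely all $\tau_{ij}$ are positive, and at each time at most one pair of living lines merges. Consequently $\Theta$, as a map into Skorokhod space, is almost surely continuous at $(\tau_{ij})$.*

*Proof.* The first assertion implies the second, because a small perturbation of such an array changes the times of the mergers slightly and preserves their order. For $\kappa>0$, the $\tau_{ij}$ are conditionally independent and nonatomic on $[0,\infty)$ given the paths, and we are done.

Let $\kappa=0$. Disjoint pairs have independent nonatomic times. It therefore suffices to exclude the event $\tau_{12}=\tau_{13}\le\tau_{23}$ with $\tau_{12}<\infty$.

Let $Z^i(t)$ be the position of $S^i$ when its time coordinate first passes above $t$. If $\tau_{12}=t$, then by Proposition 3.2 the two closed ranges have common points whose times decrease strictly to $t$. By right-continuity, $Z^1(t)=Z^2(t)\in\{t\}\times H$. Hence, on the event to be excluded, the event
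$$B_t=\{Z^2(t)=Z^3(t)\in\{t\}\times H,\ \tau_{23}\ge t\}$$
occurs for $t=\tau_{12}$.

For fixed $t$ we have $\mathbb P(B_t)=0$. Indeed, (3.4) with $\nu=\delta_0$ and $\kappa=0$ shows that two lines started at the same point collect collision local time immediately. By the strong Markov property, $B_t$ then implies $\tau_{23}=t$, which has probability zero.

Finally, $\tau_{12}$ and $\tau_{13}$ are independent and identically distributed given $S^1$. They can agree only at one of the countably many atoms of their conditional law. These atoms are independent of $(S^2,S^3)$, so almost surely $B_t$ occurs at none of them. ∎

We use two facts about a locally compact abelian group $H$ [14, §§9 and 24].

- It is isomorphic to $\mathbb R^d\times H_0$, where $H_0$ has a compact open subgroup.
- Every neighbourhood of $0$ contains a compact subgroup $K$ with $H/K\cong\mathbb R^a\times\mathbb T^b\times\Delta$, where $\Delta$ is discrete. The dimension of $H$ is the supremum of $a+b$ over such quotients.

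For a character $\chi$ of $\Gamma$, define $\Psi(\chi)$ by $\mathbb E[e^{-\sigma_s}\chi(S_s)]=e^{-s\Psi(\chi)}$, where $S_0=0$. The Fourier transform of $F$ is $1/\Psi$.

**Proposition 3.5.** *If $(H,S,\nu)$ is admissible, then $H$ has dimension at most one.*

*Proof.* Averaging $F$ over a compact subgroup preserves square integrability, so we may assume $H=\mathbb R^a\times\mathbb T^b\times\Delta$. Write characters as $(\theta,\omega,\chi')$, with $\theta\in\mathbb R$, $\omega\in\mathbb R^a\times(2\pi\mathbb Z)^b$, and $\chi'$ in the compact dual of $\Delta$.

The function $\Psi$ is continuous and negative definite, so $|\Psi|^{1/2}$ is subadditive [1, Proposition 7.15]. Laplace exponents of subordinators grow at most linearly. Hence $|\Psi|\le C(1+|\theta|+|\omega|^2)$. Plancherel's theorem and integration over $\theta$ give $\int(1+|\omega|^2)^{-1}d\omega<\infty$, which forces $a+b\le1$. ∎

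## 4. Scaling limits of the genealogy

**Theorem 4.1.**

*(i) For any sequence of models satisfying (A), there are a subsequence and a Lévy coalescent $(\Pi^k)$ such that, along the subsequence, $\Pi^{n,k}\Rightarrow\Pi^k$ in Skorokhod space for every $k$.*

*(ii) Every Lévy coalescent is the limit of a sequence of models satisfying (A).*

The intuition is as follows. The Green function $u_n$ splits into a part collected during a negligible initial fraction of the steps and a remainder. The initial part may be very irregular, but it only describes rapidly repeated encounters of the same two lines. Its sole effect is to change the constant $\kappa$. The remainder is almost invariant under short pieces of the walk, and this is enough to make it converge on a locally compact group.

### 4.1. A convergence criterion

Give each point of $\Gamma_n$ a weight $w_n>0$. Integrals, norms and convolutions of functions on $\Gamma_n$ refer to this measure. Let $\Gamma$ be a second countable locally compact abelian group with a Haar measure and a continuous homomorphism $t:\Gamma\to\mathbb R$.

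**Definition 4.2 (Charts).** Maps $\iota_n:\Gamma_n\to\Gamma\cup\{\infty\}$ are *charts* if the following hold.

- **(C1)** Whenever $\iota_n(x_n)\to x$ and $\iota_n(y_n)\to y$ in $\Gamma$ along a subsequence, $\iota_n(x_n-y_n)\to x-y$ and $t_n(x_n)\to t(x)$ along it.
- **(C2)** $\int\psi\circ\iota_n\to\int\psi$ for every $\psi\in C_c(\Gamma)$, where $\psi(\infty)=0$.

Functions $\varphi_n$ on $\Gamma_n$ *converge strongly* to $\varphi\in L^2(\Gamma)$ if for each $\delta>0$ there is $\psi\in C_c(\Gamma)$ with $\|\varphi-\psi\|<\delta$ and $\limsup_n\|\varphi_n-\psi\circ\iota_n\|<\delta$.

Strong convergence implies convergence of norms and uniform integrability of $\varphi_n^2$. Given $a_n>0$ and $M_n\ge N_n$, we always take
$$w_n=a_n^2M_n,\qquad F_n=\frac{e^{-t_n}u_n}{a_nM_n},\qquad V_n=\frac{e^{-t_n}v_n}{a_nM_n}.\tag{4.1}$$
Then $\|F_n\|^2=G_n(2)/M_n$ and $\|V_n\|^2=G_n^\nu(2)/M_n$.

**Proposition 4.3.** *Let $(H,S,\nu)$ be admissible, and let $\iota_n$ be charts into $\mathbb R\times H$. Suppose that $F_n\mathbf 1_{\{x\ne0\}}=R_n+C_n$ with $R_n,C_n\ge0$, and that:*

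*(i) $R_n\to F$ and $V_n\to V$ strongly;*

*(ii) $\|C_n\|_1\to0$, $\|C_n\|^2\to b<\infty$, and $\|C_n\mathbf 1_{\{\iota_n\notin O\}}\|\to0$ for each neighbourhood $O$ of $0$;*

*(iii) $N_n/M_n\to b_0$.*

*Then, for every $k$, the array $(\tau^n_{ij})_{i<j\le k}$ converges in law to the array (3.3) with $\kappa=b_0+b$.*

*Proof.* Since $\iota_n(0)\to0$ and $\mathbb R\times H$ is not discrete, (C2) gives $w_n\to0$. Hence $a_n\to0$.

*Step 1: Thinning.* Fix $0<r<1/b_0$ and put $p=r/M_n$. Whenever a pair of the independent lines passes through the same individual, keep this event as a *mark* with probability $pN_n$, which is at most one for large $n$. Let $\tau^{n,r}_e$ be the time of the first mark of the pair $e$.

Condition on the visited sites. Each pair present at a site is marked with probability $p$, and any two given pairs present there are both marked with probability $p^2$. Different sites are independent. Up to time $T$, we can therefore couple the marks with completely independent ones, with failure probability at most a constant times
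$$p^2\sum_{t_n(x)\le T}v_n(x)^3\le r^2e^{2T}\int V_n^2\min(1,a_ne^TV_n).$$
This tends to zero by uniform integrability. In Steps 2–4 we take the marks to be independent given the sites.

*Step 2: Expansion.* Let $h_e\in C_c(\mathbb R)$ take values in $[0,1]$ and vanish beyond $T$. Put
$$Q_n(z)=\mathbb E\prod_{\text{marks }(e,x)}\big(1-zh_e(t_n(x))\big),$$
and expand the product over sets of $m$ marks. Ordering such a set by generation, with ties broken by a fixed order of the pairs, produces an acyclic diagram.

Each vertex contributes $p(a_nM_n)^2=rw_n$. Thus the contribution of a diagram is $(-rz)^m$ times an integral in which root arcs carry $V_n$ and the other arcs carry $F_n$. The remaining factor in the integrand is $\prod_\alpha h_{e(\alpha)}$ times the product, over the lines, of $e^{t_n}$ at the last vertex. It is a continuous function of the times and is bounded by $e^{kT}$. By Lemma 3.1, the coefficient of $z^m$ is at most $e^{kT}C^m$ in absolute value, uniformly in $n$. For small $z$ we may therefore pass to the limit term by term.

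Sets in which marks sharing a line occupy distinct sites contribute exactly the integrals with $R_n+C_n$ on the non-root arcs. In any other set, some arc has increment zero and joins vertices with different pairs. These sets are bounded by integrals in which that arc carries $F_n\mathbf 1_{\{0\}}$.

*Step 3: Negligible terms.* Call a sequence of functions *regular* if it converges strongly. Call it *short* if it is bounded in $L^2$ and tends to zero in $L^1$. Both $C_n$ and $F_n\mathbf 1_{\{0\}}$ are short. Expand so that each arc is regular or short.

Call a vertex a *repeat* if both its incoming arcs are short and come from the same vertex. Call it *bad* if it has a short incoming arc but is not a repeat. We claim that every term with a bad vertex tends to zero. This includes the exceptional terms of Step 2.

By Lemma 3.1 we may assume that the regular functions are uniformly bounded. Choose a bad vertex $\alpha$ without bad ancestors. Integrate out all vertices other than $\alpha$ and its ancestors, in reverse topological order. By Cauchy–Schwarz, each integration costs a bounded factor.

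If one incoming arc of $\alpha$ is regular, the integral over $x_\alpha$ tends to zero uniformly, and we are done. Otherwise both arcs are short and come from distinct non-root vertices $\alpha',\alpha''$. Integration over $x_\alpha$ gives $\varphi_n(x_{\alpha'}-x_{\alpha''})$ with $\|\varphi_n\|_1\to0$.

We may suppose that $\alpha'$ is not an ancestor of $\alpha''$. Follow repeats backwards from $\alpha'$ to a vertex with two regular incoming arcs. This chain does not contain $\alpha''$, and no remaining arc leaves it. Bound the two regular arcs by constants and integrate over the chain. Each repeat costs a bounded factor, so the result is $O(\|\varphi_n\|_1)$. Integrating out the other vertices proves the claim.

*Step 4: Summing the repeats.* Each remaining term arises uniquely from an acyclic diagram $D$ with regular arcs, by inserting $j_\alpha\ge0$ repeats after each vertex $\alpha$. The increment of a repeat is weighted by $C_n^2$. By (ii), this weight has total mass tending to $b$ and concentrates where $\iota_n$ is near $0$.

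Approximate the regular functions by functions $\psi\circ\iota_n$ with $\psi\in C_c$, using Lemma 3.1. Then (C1) and (C2) show that the term converges to (3.1), with $h_{e(\alpha)}$ replaced by $(-rzh_{e(\alpha)})(-rbzh_{e(\alpha)})^{j_\alpha}$. Summing over the $j_\alpha$ and using the expansion (3.2), we obtain for small $z>0$
$$Q_n(z)\to\mathbb E\exp\Big(-\sum_e\ell_e\Big(\frac{rzh_e}{1+rbzh_e}\Big)\Big).$$
Both sides are analytic and bounded by one on $|z-1|<1$. By Vitali's theorem the convergence holds at $z=1$.

Now approximate $\mathbf 1_{[0,t_e]}$ on $[0,\infty)$ from above and below by $h_e$. This shows that $(\tau^{n,r}_e)$ converges to the array (3.3) with parameter $\kappa_r=1/r+b$.

*Step 5: Removing the thinning.* We have $\tau^{n,r}_e\ge\tau^n_e$ and $\|R_n+C_n\|^2\to g(2)+b$. By (2.2),
$$\mathbb E\big|e^{-2\tau^n_e}-e^{-2\tau^{n,r}_e}\big|\to\frac{g^\nu(2)}{\kappa+g(2)}-\frac{g^\nu(2)}{\kappa_r+g(2)}.$$
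As $r\uparrow1/b_0$ we have $\kappa_r\downarrow\kappa$. The right-hand side then vanishes, and the limiting arrays converge by right-continuity in $\kappa$. ∎

**Remark 4.4.** Suppose that $M_n=N_n$, that the image of $F_n\,dx$ under $\iota_n$ converges vaguely to $F\,dx$, and that $\|F_n\|\to\|F\|$. Expanding $\|F_n-\psi\circ\iota_n\|^2$ shows that $F_n\to F$ strongly. If also the image of $\nu_n$ converges weakly to a probability measure $\nu$, then $V_n\to V$ strongly. Proposition 4.3 then applies with $C_n=0$ and $\kappa=1$.

### 4.2. Construction of the limit

*Proof of Theorem 4.1(i).* We pass to subsequences freely. In (4.1) choose
$$a_n=1-\sum_x\mu_n(x)e^{-t_n(x)},\qquad M_n=N_n-1+G_n(2).$$
Then $\|F_n\|_1=1$ and $\|F_n\|\le1$. By (2.2), $\|V_n\|^2=\mathbb Ee^{-2\tau^n_{12}}$, which has a positive limit.

Let $X^n$ be the walk from $0$ that takes $\mu_n$-steps at rate $1/a_n$, so that $\mathbb Ee^{-t_n(X^n_s)}=e^{-s}$. Let $Y^q_n$ be its position at an independent exponential time $\zeta_q$ of rate $q$. Put
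$$F^q_n(x)=\frac{e^{-t_n(x)}\,\mathbb P(Y^q_n=x)}{qw_n},\qquad F_n^0=F_n.$$
These functions decrease pointwise in $q$ and satisfy
$$\|F^q_n\|_1=\frac1{1+q},\qquad F^q_n-F^{q'}_n=(q'-q)\,F^q_n*F^{q'}_n.\tag{4.2}$$

*Step 1: Splitting the Green function.* We may assume that $\|F^q_n\|^2\to c(q)$ for each $q\in\mathbb N$. The limits decrease to some $c(\infty)$. Choose $q_n\to\infty$ so slowly that $\|F_n^{q_n}\|^2\to c(\infty)$, and put
$$C_n=F^{q_n}_n,\qquad R_n=F_n-C_n.$$
Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$,
$$\limsup_n\|R_n-(F_n-F^q_n)\|^2\le c(q)-c(\infty).$$
For $q'>q$, (4.2) gives
$$q'F^{q'}_n*(F_n-F_n^q)-(F_n-F_n^q)=-\frac q{q'-q}\,(F^q_n-F^{q'}_n).$$
Letting first $q'$ and then $q$ tend to infinity, we conclude that
$$\lim_{q'\to\infty}\limsup_n\|q'F^{q'}_n*R_n-R_n\|=0.\tag{4.3}$$

*Step 2: A distance on $\Gamma_n$.* Define
$$|x|_n=\|R_n(\cdot-x)-R_n\|+|t_n(x)|.$$
This is symmetric and subadditive. Let $B_n(\delta)=\{|x|_n\le\delta\}$. Expanding the square gives
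$$\int qF^q_n(y)\,\|R_n(\cdot-y)-R_n\|^2\,dy\le2\|qF^q_n*R_n-R_n\|.$$
Also, $\mathbb E[1-e^{-t_n(Y^q_n)}]=1/(1+q)$. By (4.3), therefore,
$$\lim_{q\to\infty}\limsup_n\mathbb P(|Y^q_n|_n>\delta)=0\qquad\text{for every }\delta>0.\tag{4.4}$$

Let $\eta$ be the exit time of $X^n$ from $B_n(\delta)$. The strong Markov property and memorylessness give
$$\mathbb P(\eta<\zeta_q)\,\mathbb P(|Y_n^q|_n\le\delta/2)\le\mathbb P(|Y_n^q|_n>\delta/2).$$
Outside $B_n(\delta)$, the function $F^q_n$ is a mixture of translates of $F^q_n$ with total weight at most $\mathbb P(\eta<\zeta_q)$. Since $C_n\le F^q_n$ eventually, (4.4) yields
$$\|C_n\mathbf 1_{\{|x|_n>\delta\}}\|\to0\qquad\text{for every }\delta>0.\tag{4.5}$$

*Step 3: Use of assumption (A).* Multiply (2.1), with $p=1/N_n$, by $e^{-2t}N_n/M_n$. This shows that the time marginal of $V_n^2\,dx$ is the convolution of $e^{-2t}\,\mathbb P(\tau^n_{12}\in dt)$ with a probability measure. By (A),
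$$\lim_{\delta\to0}\limsup_n\ \sup_s\|V_n\mathbf 1_{\{s\le t_n\le s+\delta\}}\|=0.\tag{4.6}$$
Now
$$\nu_n*C_n\le V_n\mathbf 1_{\{t_n\le\delta\}}+\nu_n*(C_n\mathbf 1_{\{t_n>\delta\}}).$$
Hence (4.5) and (4.6) give
$$\|V_n-\nu_n*R_n\|\to0.\tag{4.7}$$
In particular, there is $r_0\in(0,1)$ with $\|R_n\|^2\ge2r_0^2$ for large $n$.

*Step 4: Volume bounds.* Given $\delta$, choose $q$ by (4.4) so that $qF^q_n$ has mass at least $1/2$ on $B_n(\delta)$ for large $n$. Since $\|qF^q_n\|\le q$, Cauchy–Schwarz shows that $B_n(\delta)$ has measure at least $1/(4q^2)$.

Conversely, $\langle R_n(\cdot-x),R_n\rangle\ge r_0^2$ on $B_n(r_0)$. The integral of this nonnegative function over all $x$ is $\|R_n\|_1^2\le1$. So $B_n(r_0)$ has measure at most $r_0^{-2}$.

We can now apply Proposition A.1 to the measures $\nu_n$ and $qF^q_n\,dx$, for rational $q>0$. It provides a group $\Gamma$, a homomorphism $t$, and charts for which $\iota_n(x_n)\to0$ exactly when $|x_n|_n\to0$. For each of these sequences of measures $m_n$, the images converge vaguely to some $m$, and
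$$\sup_{\Gamma_n}\big|m_n*(\psi\circ\iota_n)-(m*\psi)\circ\iota_n\big|\to0,\qquad\psi\in C_0(\Gamma).\tag{4.8}$$

Property (4.8) is stable under approximation in total variation. It passes to convolutions, by applying it twice. It also implies that $m_n*(\psi\circ\iota_n)\to m*\psi$ strongly for $0\le\psi\in C_c$. For the last assertion, compare with $(m*\psi-\delta)_+\in C_c$ and use $\|\cdot\|^2\le\|\cdot\|_\infty\|\cdot\|_1$.

*Step 5: The limiting process.* Let $\nu$ be the limit of $\nu_n$, and write the limit of $F^q_n\,dx$ as $e^{-t}U^q$. The measures $qU^q$ have mass at most one and are carried by $\{t\ge0\}$. By (4.2) and (4.8), the $U^q$ satisfy the resolvent equation. By (4.4), $qU^q\to\delta_0$ as $q\to\infty$.

By the Hille–Yosida theorem, $(U^q)$ is the resolvent of a translation-invariant sub-Markov Feller semigroup. This is a possibly killed Lévy process $S$, and $t(S)$ is nondecreasing. Let $U$ be its potential measure.

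Since $\|F_n-F_n^q\|_1=q/(1+q)$ and $\|C_n\|_1\to0$, both $F_n\,dx$ and $R_n\,dx$ converge to $e^{-t}U$, vaguely and in the sense of (4.8). As $\|F_n\|\le1$, this measure has a density $F\in L^2(\Gamma)$.

Given $\delta$, take a probability density $\psi\in C_c(\Gamma)$ with such small support that $\psi\circ\iota_n$ vanishes outside $B_n(\delta)$ for large $n$. By the definition of $|\cdot|_n$,
$$\limsup_n\|R_n*(\psi\circ\iota_n)-R_n\|\le\delta.$$
Moreover $R_n*(\psi\circ\iota_n)\to F*\psi$ strongly. Shrinking the support gives $R_n\to F$ strongly. The same argument applies to $\nu_n*R_n$. By (4.7), $V_n\to V=\nu*F$ strongly. In particular $\nu\ne0$.

*Step 6: Splitting off time.* By (4.6), the image of $V^2dx$ under $t$ is nonzero and nonatomic. So $t(\Gamma)$ is uncountable. Write $\Gamma\cong\mathbb R^d\times\Gamma_0$, where $\Gamma_0$ has a compact open subgroup. The homomorphism $t$ vanishes on this subgroup, so $t(\Gamma_0)$ is countable. Thus $t$ is nonzero on $\mathbb R^d$, and $\Gamma\cong\mathbb R\times H$ with $H=\ker t$.

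The triple $(H,S,\nu)$ is therefore admissible. Since $w_n\to0$, setting $R_n(0)=C_n(0)=0$ does not affect the strong convergence of $R_n$. Along a further subsequence, $\|C_n\|^2$ and $N_n/M_n$ converge. Together with (4.5), this verifies the hypotheses of Proposition 4.3, so the arrays converge.

By (A), the limiting $\tau_{12}$ has no atom in $[0,\infty)$. We have thus obtained a Lévy coalescent, also when $\kappa=0$. Proposition 3.4 and the continuous mapping theorem complete the proof. ∎

### 4.3. Every Lévy coalescent occurs

*Proof of Theorem 4.1(ii).* The laws of arrays that are limits of models form a closed set. By Proposition 3.4 it suffices to show that this set contains every array (3.3). By right-continuity we may take $\kappa>0$, and by rescaling the Haar measure, $\kappa=1$.

By (3.2), Lemma 3.1 and Vitali's theorem, the law of the array depends continuously on $(F,V)\in L^2\times L^2$. This permits three reductions.

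First, passing to $H/K$ amounts to averaging $F$ and $V$ over the compact subgroup $K$. By Proposition 3.5 we may therefore assume that $H=W\times\Delta$, where $\Delta$ is discrete and $W$ is $\mathbb R$, $\mathbb R/\mathbb Z$ or $\{0\}$.

Second, we may assume that $\nu$ has mass one. To arrange this, add a factor $\mathbb Z$ to $\Delta$ in which $S$ does not move, and spread the missing mass evenly over many of its nonzero levels.

Third, we may replace $\Psi$ by $\Psi+\delta P$ with $\delta>0$, where
$$P(\theta,\omega)=(1-i\theta)^{3/4}+\omega^2.$$
This adds an independent stable subordinator and a Brownian motion on $W$ to $S$. If $W=\{0\}$, all terms involving $W$ or $\omega$ are omitted. Since $\operatorname{Re}\Psi\ge0$ and $|\arg P|\le3\pi/8$, we have $|\Psi+\delta P|\ge|\Psi|\sin(\pi/8)$. Hence $1/(\Psi+\delta P)\to1/\Psi$ in $L^2$ as $\delta\to0$.

Fix $\delta$, and put
$$T_n=n,\qquad a_n=\delta^{-1}n^{-3/4},\qquad s_n=1/\lceil(4\delta a_n)^{-1/2}\rceil.$$
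Let $H_n=W_n\times\Delta$, where $W_n\subset W$ is generated by $s_n$, and let $\iota_n(j,z)=(j/n,z)$. Let $M_n=N_n$ be the integer part of the volume of a lattice cell divided by $a_n^2$. Then $N_n\ge cn^{1/8}$ for large $n$. So $w_n$ is asymptotic to the cell volume, and the $\iota_n$ are charts. Obtain $\nu_n$ by rounding $\nu$ to the lattice.

A step of $\mu_n$ is the sum of three independent parts:

1. A number of generations with generating function $1-(1-z)^{3/4}$.
2. A move $\pm s_n$ in $W$, with probability $1/4$ each.
3. With probability $a_nq_n$, a copy of $S$ at an exponential time of rate $q_n$, rounded to the lattice. If this copy has been killed, use a jump of $n^2$ generations instead.

Let $\phi_1,\phi_2,\phi_3$ be the expectations of $e^{-t}\chi$ for these parts. The Fourier transform of $F_n\,dx$ is $1/\Psi_n$, where $\Psi_n=(1-\phi_1\phi_2\phi_3)/a_n$. If $q_n\to\infty$ slowly enough, then $\Psi_n\to\Psi+\delta P$ pointwise. By the continuity theorem, the image of $F_n\,dx$ converges weakly to the required limit.

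For $|z|\le1$ we have $1-|1-(1-z)^{3/4}|\ge c|1-z|^{3/4}$. Near $z=1$ this follows from $|\arg(1-z)^{3/4}|\le3\pi/8$, and elsewhere from aperiodicity. Thus, on the dual of $\Gamma_n$, where $|\theta|\le\pi n$ and $|\omega|\le\pi/s_n$,
$$|\Psi_n|\ge(1-|\phi_1\phi_2|)/a_n\ge c\,(1+|\theta|^{3/4}+\omega^2).$$
The reciprocal of the right-hand side is square integrable. Plancherel's theorem and dominated convergence give convergence of the $L^2$ norms, and Remark 4.4 applies. ∎

## 5. Consequences for seed-bank models

### 5.1. A phase transition at $\beta=1$

Fix $\varepsilon\in(0,1)$. Consider a single deme of size $N$ with age distribution $(1-\varepsilon)\delta_1+\varepsilon\delta_L$, where $L=L_N\in\mathbb N$, and sample from the present generation. Put $m=1+\varepsilon(L-1)$ and $\varsigma^2=\varepsilon(1-\varepsilon)$.

**Theorem 5.1.**

*(a) If $m/N\to0$, the genealogy on the time-scale $T=Nm^2$ converges to Kingman's coalescent.*

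*(b) If $m/N\to\Lambda\in(0,\infty]$, the genealogy on the time-scale $T=N^2m$ converges to that of Brownian motions with variance $\varsigma^2$ per unit time on $\mathbb R/\Lambda\mathbb Z$, or on $\mathbb R$ if $\Lambda=\infty$. They start at one point, and each pair merges at rate one per unit of collision local time. The limiting pair time satisfies*
$$\mathbb Ee^{-\lambda\tau_{12}}=\Big(1+2\varsigma\sqrt\lambda\,\tanh\frac{\Lambda\sqrt\lambda}{2\varsigma}\Big)^{-1}.$$

For $L=\lfloor N^\beta\rfloor$ this gives the following picture.

| Exponent | Time-scale | Limit |
|---|---|---|
| $0<\beta<1$ | $\varepsilon^2N^{1+2\beta}$ | Kingman's coalescent |
| $\beta=1$ | $\varepsilon N^3$ | Brownian lines on a circle of length $\varepsilon$ |
| $\beta>1$ | $\varepsilon N^{2+\beta}$ | Brownian lines on $\mathbb R$ |

In particular the order $N^{1+2\beta}$, conjectured in [3] to persist beyond the range proved there, is correct precisely for $\beta\le1$. The hidden spatial coordinate is the centred number of long jumps made by a line.

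*Proof.* Put $s=T/m$, and take $a_N=1/s$ and $M_N=N$ in (4.1). We verify the conditions of Remark 4.4.

*Step 1: Charts and vague convergence.* In case (a), $w_N=1/T$, and $\iota_N(x)=x/T$ defines charts into $\mathbb R$.

In case (b), $w_N=N^{-3}$. Let $z(x)\in[-m/2,m/2)$ be congruent to $-\varepsilon x$ modulo $m$. Put $\iota_N(x)=(x/T,z(x)/N)$, with the second coordinate read modulo $\Lambda$ if $\Lambda<\infty$. Then (C1) holds. As $x/T$ traverses an interval $J$, the second coordinate makes $\varepsilon N^2|J|+O(1)$ laps in steps of size $\varepsilon/N$. So the number of $x$ with $\iota_N(x)$ in a small rectangle $J\times J'$ is asymptotic to $N^3|J||J'|$. This is (C2).

After $i$ steps, of which $B_i$ are long, a line is at $x=i+(L-1)B_i$. Since $\varepsilon(L-1)=m-1$,
$$-\varepsilon x\equiv B_i-\varepsilon i\pmod m,\qquad \frac xT=\frac is+O\Big(\frac{|B_i-\varepsilon i|}s\Big).$$
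Also $\mathbb Ee^{-x/T}\le e^{-ci/s}$. The central limit theorem for the binomial variable $B_i$ and dominated convergence now give vague convergence of the image of $F_N\,dx$. The limit $F$ is $e^{-t}\mathbf 1_{\{t\ge0\}}$ in (a), and $e^{-t}$ times the heat kernel in (b).

*Step 2: Convergence of norms.* By Parseval's identity,
$$\|F_N\|^2=\frac1{2\pi N}\int_{-\pi}^\pi\frac{d\theta}{|\psi(\theta)|^2},\qquad \psi(\theta)=1-(1-\varepsilon)e^{-1/T+i\theta}-\varepsilon e^{-L/T+iL\theta}.$$
Write $L\theta=2\pi j+\eta$ with $\eta\in[-\pi,\pi)$, and set
$$y=(1-\varepsilon)\theta+\varepsilon\eta=m\theta-2\pi\varepsilon j,\qquad\vartheta=sy,\qquad\omega_j=2\pi j\sqrt s/m.$$
Since $L/T\le1/(\varepsilon s)\to0$, we have
$$\operatorname{Re}\psi\ge c\,(s^{-1}+\theta^2+\eta^2),\qquad|\operatorname{Im}\psi+y|\le C\operatorname{Re}\psi.$$
Together with $|j|/m\le C(|\theta|+|\eta|)$, this gives
$$s|\psi|\ge c\,(1+|\vartheta|+\omega_j^2).\tag{5.1}$$

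For bounded $\vartheta$ and $\omega_j$, we have $\theta=\varepsilon\omega_j/\sqrt s+O(1/s)$ and $\eta=-(1-\varepsilon)\omega_j/\sqrt s+O(1/s)$. All such values lie in the domain of integration for large $N$, and Taylor expansion gives, uniformly,
$$s\psi=1-i\vartheta+\varsigma^2\omega_j^2/2+o(1).$$
Changing variables for each $j$,
$$\|F_N\|^2=\frac s{Nm}\sum_j\frac1{2\pi}\int\frac{d\vartheta}{|s\psi|^2}.$$
By (5.1) the $j$th summand is at most $C/(1+\omega_j^2)$. It equals $(2+\varsigma^2\omega_j^2)^{-1}+o(1)$, uniformly for bounded $\omega_j$.

In (a) the prefactor is one and $\omega_j^2=4\pi^2j^2N/m$. Only $j=0$ survives, and the limit is $1/2=\|F\|^2$.

In (b) the prefactor is $N/m$ and $\omega_j=2\pi jN/m$. The limit is $g(2)=\|F\|^2$, since by Plancherel's theorem
$$g(\lambda)=\frac1\Lambda\sum_{j\in\mathbb Z}\frac1{\lambda+(2\pi\varsigma j/\Lambda)^2}=\frac{\coth(\Lambda\sqrt\lambda/2\varsigma)}{2\varsigma\sqrt\lambda}.$$
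For $\Lambda=\infty$ the sum becomes an integral and the hyperbolic cotangent becomes one. Remark 4.4, Proposition 3.4 and (3.4) finish the proof. ∎

### 5.2. Universality of the seed-bank coalescent

We return to the general model, with arbitrary geography and deme size. Let $\sigma^\circ$ be an unkilled subordinator with drift one, Laplace exponent $\Phi$ and potential density $u$. For a function $p$ on $[0,\infty)$, write $g_p(\lambda)=\int_0^\infty p(t)^2e^{-\lambda t}dt$. Let $B_n$ be the number of generations in one $\mu_n$-step.

**Theorem 5.2.** *Suppose that*
$$\frac{1-\mathbb Ee^{-\lambda B_n/T_n}}{1-\mathbb Ee^{-B_n/T_n}}\to\frac{\Phi(\lambda)}{\Phi(1)}\qquad\text{for all }\lambda>0.\tag{5.2}$$
*Then the genealogies converge to the $\sigma^\circ$-coalescent for every sample size if and only if they do so for samples of size two, that is, if and only if*
$$\frac{G^\nu_n(\lambda)}{N_n-1+G_n(\lambda)}\to\frac{g_u(\lambda)}{1+g_u(\lambda)}\qquad\text{for all }\lambda\ge2.\tag{5.3}$$
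*For $\Phi$ as in (3.5), the limit is the seed-bank coalescent.*

The idea is that, for a given initial coalescence rate, any geography which survives in the limit strictly delays the coalescence of two lines.

We use the following fact [2, Proposition 1.9]. For a possibly killed subordinator with drift $d>0$, the probability $p(t)$ that $t$ lies in the closed range is continuous and positive, $p(0)=1$, and $p/d$ is the potential density.

*Proof.* Necessity follows from (2.2) and (3.4). Assume (5.3). Then (A) holds. Let $(H,S,\nu,\kappa)$ be any subsequential limit constructed in Section 4.2. It suffices to show that it defines the $\sigma^\circ$-coalescent.

*Step 1: The time coordinate.* By (5.2), $t_n(X^n)$ converges to the subordinator with exponent $\Phi^\circ=\Phi/\Phi(1)$. Vague limits can only lose mass, so its resolvent measures dominate those of $\sigma=t(S)$. If $\Phi_\sigma$ is the exponent of $\sigma$, it follows that
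$$0\le\frac1{q+\Phi^\circ(\lambda)}-\frac1{q+\Phi_\sigma(\lambda)}\le\frac1q-\frac1{q+\Phi_\sigma(0)}.$$
Multiplying by $q^2$ and letting $q\to\infty$ gives $0\le\Phi_\sigma-\Phi^\circ\le\Phi_\sigma(0)$. Hence $\sigma$ has drift $d=1/\Phi(1)$. Let $p(t)$ be the probability that its closed range contains $t$. Domination of the potential measures gives $p\le u$.

*Step 2: An inequality.* By (5.3), $\lambda\,\mathbb Ee^{-\lambda\tau_{12}}\to1$ as $\lambda\to\infty$. So $\lambda g^\nu(\lambda)\to\kappa$ by (3.4). Put $\phi(t)=\|v(t,\cdot)\|_{L^2(H)}$. Karamata's Tauberian theorem gives $h^{-1}\int_0^h\phi^2\to\kappa$ as $h\downarrow0$.

Let $\eta_t$ be the law of $S$, started at $0$, at the first passage of $\sigma$ above $t$. On $(t,\infty)\times H$ we have $f=\eta_t*f$, and therefore $v=\eta_t*v$. Minkowski's inequality gives
$$\int_t^{t+h}\phi\le\eta_t([t,t+h]\times H)\int_0^h\phi.$$
Divide by $h$ and let $h\downarrow0$. Since $\eta_t(\{t\}\times H)\le p(t)$, we obtain $\phi\le\sqrt\kappa\,p$ almost everywhere. Thus $\kappa>0$, and
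$$\frac{g_u}{1+g_u}=\frac{g^\nu}{\kappa+g}\le\frac{g^\nu}{\kappa+g^\nu}\le\frac{g_p}{1+g_p}\le\frac{g_u}{1+g_u}.$$
Equality holds throughout. So $p=u$, $g=g^\nu$, and $\|f(t,\cdot)\|^2=\kappa u(t)^2$ for almost every $t$.

*Step 3: The case of equality.* We have $\int_Hf(t,\cdot)=u(t)/d$. Let $O$ be a compact neighbourhood of $0$ in $H$. Since $\sigma_s\ge d\,s$ and $S$ is right-continuous, $\int_0^h\int_{H\setminus O}f=o(h)$. By Cauchy–Schwarz,
$$h/d+o(h)=\int_0^h\!\!\int_Of\le h\sqrt{\kappa|O|}.$$
So every neighbourhood of $0$ has measure at least $1/(\kappa d^2)$. Hence $H$ is discrete, and each point has mass $m_0\ge1/(\kappa d^2)$. But then
$$\kappa u(t)^2=\|f(t,\cdot)\|^2\le\frac{\|f(t,\cdot)\|_1^2}{m_0}\le\kappa u(t)^2.$$
Therefore $m_0=1/(\kappa d^2)$, and $f(t,\cdot)$ is supported on a single point for almost every $t$.

That point is $0$, because $S$ killed at its first spatial jump still has drift $d$, and so has a positive potential density. Thus $S$ does not move in $H$. The equality $g=g^\nu$ then forces $\nu$ to be a unit point mass. Finally, $\ell_{ij}$ is $1/(d^2m_0)=\kappa$ times Lebesgue measure on the intersection of the ranges. Since $p=u$, these ranges have the law of the range of $\sigma^\circ$. This is the $\sigma^\circ$-coalescent. ∎

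## Appendix

**Proposition A.1.** *Let $\Gamma_n$ be countable abelian groups with weights $w_n$, homomorphisms $t_n$ to $\mathbb R$, and symmetric subadditive functions $|\cdot|_n$ that vanish at $0$ and satisfy $|t_n(x)|\le|x|_n\le2+|t_n(x)|$. Suppose that the measure of $B_n(\delta)$ has positive lower limit for every $\delta>0$, and finite upper limit for some $\delta=r_0\le1$.*

*Let countably many sequences of measures $(m_n)$ be given, each carried by $\{t_n\ge0\}$ and satisfying $\int e^{t_n}dm_n\le1$.*

*Then, along a subsequence, there are a second countable locally compact abelian group $\Gamma$, a continuous homomorphism $t:\Gamma\to\mathbb R$ and charts $\iota_n$ with the following properties. We have $\iota_n(x_n)\to0$ if and only if $|x_n|_n\to0$. For each given sequence, the images of $m_n$ converge vaguely to a measure $m$, and (4.8) holds.*

*Proof.* Put $r=r_0/8$.

*Step 1: The group.* For each large integer $l$, choose a maximal $1/l$-separated subset of $B_n(r_0/2)$. By the volume bounds its size is bounded for large $n$.

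For each $l$ and each given sequence of measures, choose also a maximal set of points, at mutual distances greater than $2r$, whose $r$-balls have $m_n$-mass at least $1/l$. There are at most $l$ such points. The exponential moment bound shows that their norms are at most $3+\log l$.

Padding with zeros, we arrange all these points into countably many sequences indexed by $n$. Let $\mathcal A$ be the free abelian group on these sequences, with evaluation homomorphisms $h_n:\mathcal A\to\Gamma_n$. Along a diagonal subsequence, the limits
$$|\alpha|=\lim_n|h_n(\alpha)|_n,\qquad t(\alpha)=\lim_nt_n(h_n(\alpha))$$
exist for all $\alpha\in\mathcal A$. Let $\Gamma$ be the completion of $\mathcal A/\{|\alpha|=0\}$, and extend $t$ by continuity. The separated sets show that the open ball of radius $r_0/2$ is totally bounded. Hence $\Gamma$ is locally compact and second countable.

Write $x_n\rightsquigarrow x$ if for every $\delta>0$ there is $\alpha\in\mathcal A$ with $|x-\alpha|<\delta$ and $\limsup_n|x_n-h_n(\alpha)|_n<\delta$. This relation respects differences, norms and $t$. The separated sets, the pigeonhole principle and a diagonal argument give the following property.

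**(P)** If $\limsup_n|x_n-h_n(\alpha)|_n<r_0/2$ for some $\alpha\in\mathcal A$, then $x_n\rightsquigarrow x$ along a subsequence, for some $x\in\Gamma$.

*Step 2: The charts.* Enumerate $\mathcal A=\{\alpha_1,\alpha_2,\dots\}$. Choose $L_n\to\infty$ so slowly that
$$\max_{i,j\le L_n}\big|\,|h_n(\alpha_i-\alpha_j)|_n-|\alpha_i-\alpha_j|\,\big|\to0.$$
Let $\iota_n(x)$ be an $\alpha_i$, $i\le L_n$, that minimises $|x-h_n(\alpha_i)|_n$, provided the minimum is at most $r_0/4$. Otherwise put $\iota_n(x)=\infty$.

If $x_n\rightsquigarrow x$, the minimum tends to zero and $\iota_n(x_n)\to x$. Conversely, if $\iota_n(x_n)\to x$, then (P) applies to every subsequence, and the preceding implication identifies each limit as $x$. So the two notions of convergence agree. This gives (C1) and the assertion about convergence to $0$.

It also follows that for each compact $E\subset\Gamma$ there are finitely many $\alpha\in\mathcal A$ such that, for large $n$, the $r$-balls around the $h_n(\alpha)$ cover $\iota_n^{-1}(E)$. The images of the weighted counting measures are therefore locally bounded, and converge vaguely along a subsequence. By (C1) the limit is invariant under $\mathcal A$, hence under $\Gamma$. By the lower volume bound it is nonzero. It is thus a Haar measure, which proves (C2).

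*Step 3: The measures.* Pass to a subsequence along which the images of all the given measures converge vaguely. It suffices to check (4.8) for $\psi\in C_c(\Gamma)$, at points $x_n$ such that $\iota_n(x_n)$ converges in $\Gamma\cup\{\infty\}$.

If the limit is $x\in\Gamma$, then (C1) gives $\psi(\iota_n(x_n-y))-\psi(x-\iota_n(y))\to0$ uniformly in $y$. Vague convergence proves the claim.

If the limit is $\infty$, we must show that $m_n*(\psi\circ\iota_n)(x_n)\to0$. Suppose not. By the covering property, there are $\alpha\in\mathcal A$ and $l$ such that the $r$-ball around $x_n-h_n(\alpha)$ has $m_n$-mass at least $1/l$ along a subsequence. By maximality, its centre lies within $2r$ of one of the points chosen in Step 1. By (P), a subsequence of $\iota_n(x_n)$ then converges in $\Gamma$, which is a contradiction. ∎
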